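\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tq}{\tilde q}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Li}{Li}
\begin{document}
\title{Partition asymptotics for fractional exclusion statistics with subexponential error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We obtain a Hardy-Ramanujan expansion for the number $\tilde p(n,g)$ of partitions of $n$ associated with Haldane's fractional exclusion statistics, for every rational $0<g<1$. Its terms are explicit convergent series of Bessel functions. Its absolute error is $\exp[O(n^{1/4}\ln^2 n)]$, whereas $\tilde p(n,g)$ is exponentially large in $\sqrt n$. The terms come from summing Sylvester waves over the particle number, and the generating function need not be modular. We also show that, for $g\neq1/2$, $\tilde p(n,g)$ has an exponentially large oscillating part which no formula of the classical type can reproduce.
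\end{abstract}
\maketitle

\section*{}
The series of Hardy, Ramanujan and Rademacher \cite{hardy,rademacher} resolves the unrestricted partition function into a hierarchy of exponentials, attached to the roots of unity. Hagis \cite{hagis} found the corresponding series for Gentile's statistics, where no summand occurs more than $a$ times (see Ref.~\cite{barman} for $a$ growing with $n$). Both series depend on the modularity of the generating function. Blencowe and Koshnick \cite{bk} recovered the leading exponential of Hagis' series from the entropy and energy currents of a 1D channel. For Haldane's statistics \cite{haldane} with parameter $g$, their argument gave a result which can be written as
\begin{equation}
\ln\tilde p(n,g)\sim2\sqrt{V_0n},\qquad
V_0=\frac{\pi^2}{6}-\Li_2(e^{-y_0})-\frac{gy_0^2}{2},
\label{old}
\end{equation}
where $y_0>0$ solves $1-e^{-y_0}=e^{-gy_0}$.

For integer $g$ the prefactor is due to Meinardus \cite{meinardus}, and effective error bounds were given in Ref.~\cite{alfes}. Comtet, Majumdar and Ouvry \cite{comtet} continued the asymptotics to fractional $g$, and Bogachev and Yakubovich \cite{bogachev} established the limit shape of the fractional partitions. The generating functions are of the type known as Nahm sums, whose radial expansions at roots of unity are known to all orders \cite{zagier,gz}. A relative error which is a power of $n$, however, is still an absolute error of size $\exp[(2\sqrt{V_0}+o(1))\sqrt n]$. We know of no earlier expansion with subexponential error for a nonmodular value such as $g=1/3$ or $1/4$.

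Here we give such an expansion for every rational $g=r/s$, in lowest terms, with $0<g<1$. Let $\tilde p(n,g)$ count the decompositions $n=\lambda_1+\dots+\lambda_N$ with $\lambda_1\ge1$ and $\lambda_{j+1}-\lambda_j\ge\lfloor gj\rfloor-\lfloor g(j-1)\rfloor$, a case of the model of Ref.~\cite{bogachev}. For $g=1/a$, this says that a level with $N'$ particles below it holds at most $a-(N'\bmod a)$ particles. That is the rule of Murthy and Shankar \cite{murthy}, to which Ref.~\cite{bk} refers. Subtracting the $N$-particle ground state gives
\begin{equation}
F(q)=\sum_{n\ge0}\tilde p(n,g)q^n=\sum_{N\ge0}F_N,\qquad
F_N=\frac{q^{E(N)}}{(q)_N},\qquad E(N)=\sum_{j=0}^{N-1}(1+\lfloor gj\rfloor),
\end{equation}
where $(x;q)_N=\prod_{j=0}^{N-1}(1-xq^j)$ and $(q)_N=(q;q)_N$. For $N\equiv\rho\pmod s$ we have $E(N)=E_\rho(N)$, with
\[
E_\rho(\nu)=\frac{g\nu^2}{2}+\beta\nu+\epsilon_\rho,\qquad
\beta=\frac{s-r+1}{2s},\qquad
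\epsilon_\rho=\sum_{j=0}^{\rho-1}\Big(\frac{s-1}{2s}-\{gj\}\Big).
\]
The sequence $\epsilon_\rho$ has period $s$.

To state the result, write $\ee(x)=e^{2\pi ix}$. For coprime $0\le h<k$, put $\zeta=\ee(h/k)$, choose $h'$ with $hh'\equiv-1\pmod k$, and use the local variables
\[
q=\zeta e^{-t},\qquad w=\frac1{k^2t},\qquad \tq=\ee(h'/k)\,e^{-4\pi^2w}.
\]
For $b\in\mathbb Z$ and $\ell\in\mathcal L_k=r(k-1)/2+\mathbb Z/s$, define twisted versions of $F_N$ by
\begin{equation}
F_N^{b,\ell}=\frac{\ee(\ell N/k)}{(q)_N}
\sum_{\substack{0\le\rho<ks\\ \rho+bh'\equiv N\ (k)}}c_\rho^{b,\ell}e^{-tE_\rho(N)},\qquad
c_\rho^{b,\ell}=\frac{\zeta^{E(\rho)}}{s}\,\ee\Big(-\frac{(\ell+gb)\rho+\beta b}{k}\Big).
\end{equation}
Let PP denote the part of a Laurent series about $t=0$ that contains the negative powers. For $f_N=F_N$ or $F_N^{b,\ell}$, define the wave sum
\begin{equation}
\langle f\rangle_{A,B}=e^{-Aw}\sum_{N\ge1}\mathrm{PP}\big[e^{Aw}(\tq)_{B-1}f_N\big].
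\label{wave}
\end{equation}
We will show that this is an entire function of $w$ whenever the real number $A$ and the integer $B\ge1$ satisfy
\begin{equation}
\kappa+A\le\tfrac12g\theta_B^2,\qquad
\kappa-A+2\pi^2B(B-1)\le\tfrac12(1-g)\theta_B^2,
\label{adm}
\end{equation}
where $\kappa=3\pi^2/16$ and $\theta_B=2\pi B-\pi/2$. For every $B$, one solution is $A=g\theta_B^2/2-\kappa$. We can therefore fix a solution $(A,B)$ with $A\ge0$ and a solution $(A',1)$ with $A'\ge-\kappa$. For $1/6\le g\le5/6$ we take $A=A'=0$ and $B=1$, so that (\ref{wave}) is simply $\sum_N\mathrm{PP}f_N$.

The terms belonging to $\zeta$ are labelled by an index $\alpha$. This is either $0$ or a pair $(b,\ell)$ with $|b|\ge B$, $\ell\in\mathcal L_k$ and $0<\ell\,\mathrm{sgn}\,b<1/2$. We set
\begin{align*}
Q_0&=\langle F\rangle_{A,B},& d_0&=B-1,& m_0&=0,\\
Q_{b,\ell}&=\langle F^{b,\ell}\rangle_{A',1},& d_{b,\ell}&=|b|,& m_{b,\ell}&=gb^2/2+b\ell .
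\end{align*}
For integers $j\ge0$, put $\mu=4\pi^2(m_\alpha+j)$. Writing $Q_\alpha=\sum_{l\ge0}Q_\alpha^{(l)}w^{l+1}$, let
\begin{equation}
M_{\alpha j}(n)=\mathop{\rm Res}_{t=0}e^{nt-\mu w}Q_\alpha
=\sum_{l\ge0}\frac{Q_\alpha^{(l)}}{k^{l+2}}\Big(\frac n\mu\Big)^{l/2}J_l\Big(\frac{2\sqrt{\mu n}}k\Big),
\label{term}
\end{equation}
where the limit is understood if $\mu=0$. Finally, let $p_d(j)$ be the number of partitions of $j$ into at most $d$ summands. Our main result is that, {\it for every rational $0<g<1$,}
\begin{equation}
\tilde p(n,g)=\sum_{k\le n^{1/4}}\sum_h\zeta^{-n}
\sum_{\substack{\alpha,j\\ k^2\mu\le\sqrt n}}p_{d_\alpha}(j)\,\ee(jh'/k)\,M_{\alpha j}(n)
+O\big(e^{Cn^{1/4}\ln^2n}\big).
\label{main}
\end{equation}
Here and in the derivation, $C$, $c$ and the implied constants are positive, may change from line to line, and depend only on $g$ and the fixed choice of $A,A',B$.

The principal parts of $1/(q)_N$ generate Sylvester's waves. Szekeres \cite{szekeres} suggested that for unrestricted partitions these waves should match the Rademacher terms, but O'Sullivan \cite{osullivan} showed that they grow exponentially with $N$. Our starting point is that the ground state factor $q^{E(N)}$ can turn this growth into decay. We also borrow the factorisation of Faddeev's quantum dilogarithm into $q$- and $\tq$-products \cite{faddeev,gk,wheeler}. The resulting reciprocity for $(q)_N$ is of the kind used by Bettin and Drappeau \cite{bettin} for knot invariants.

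The derivation has five steps. The first is to control the wave sums. Let $X>\theta_B$ be a large constant and let $\mathcal R$ be the rectangle $|\re y|<X$, $|\im y|<\theta_B$. We claim that, {\it for any solution of (\ref{adm}), the wave sum is entire in $w$ and}
\begin{gather}
\langle f\rangle_{A,B}=(\tq)_{B-1}\sum_{N\ge1,\ kNt\in\mathcal R}f_N+O\big((2k)^{Ck}|e^{-Aw}|\big),
\label{trunc}\\
|\langle f\rangle_{A,B}|\le(2k)^{Ck}e^{C|w|}.
\label{type}
\end{gather}

Regard $G_N=e^{Aw}(\tq)_{B-1}f_N$ as a function of $y=kNt$, so that $w=N/(ky)$. It is holomorphic for $y\neq0$, $|\im y|<2\pi B$. Indeed, a pole of $f_N$ in this region lies at a primitive root $q=\ee(a/j)$, where $y=2\pi i\Delta N/j$ and $\Delta=hj-ak\ne0$. Its order is $\lfloor N/j\rfloor\le(B-1)/|\Delta|$. At this point $\tq^{\,\Delta}=\ee((h'\Delta+j)/k)=1$, so $(\tq)_{B-1}$ cancels the pole.

Let $y$ be bounded, with $\delta=\min(1,|\re y|)>0$. On $1/N\le\xi\le1$, each of the $k$ functions $\ln|1-\zeta^je^{-y\xi/k}|$ has supremum norm and total variation $O(\ln(2kN/\delta))$, and the same bound holds for its mean on $[0,1/N]$. Their sum is $\ln|1-e^{-y\xi}|$. Comparing sums with integrals in each residue class modulo $k$ therefore gives
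\[
\ln|(q)_N|=\frac Nk\int_0^1\ln|1-e^{-y\xi}|\,d\xi+O\big(k\ln(2kN/\delta)\big).
\]
Put $\Lambda(y)=\pi^2/6-\Li_2(e^{-y})$. It follows that
\begin{equation}
|G_N(y)|\le(2kN/\delta)^{Ck}e^{N\chi(y)/k},
\label{GN}
\end{equation}
where $\chi$ is continuous for $y\ne0$ and is given, for $\re y\ge0$, by
\[
\chi(y)=\re\Big[\frac{\Lambda(y)+A}y-\frac{gy}2\Big],\qquad
\chi(-y)=\re\Big[\frac{\Lambda(y)-A+2\pi^2B(B-1)}y-\frac{(1-g)y}2\Big].
\]
On $y=x+i\theta_B$ with $x\ge0$, we have $e^{-y}=ie^{-x}$. The alternating series for the real and imaginary parts of $\Li_2(ie^{-x})$ show that $\re\Lambda\le\pi^2/6+\pi^2/48=\kappa$ and $\im\Lambda<0$. By (\ref{adm}) and conjugation, $\chi<0$ on the horizontal sides of $\mathcal R$. The same is true on the vertical sides when $X$ is large. Hence $\chi\le-c$ in a neighbourhood of $\partial\mathcal R$.

To remove $\delta$ near $y=\pm i\theta_B$, take a small fixed square with vertices $\pm i\theta_B+i^j\delta_0$ and multiply $G_N$ by $[(y\mp i\theta_B)^2+\delta_0^2]^{\lceil Ck\rceil}$. The bracket is $O(\delta)$ on the sides of the square. The maximum principle then gives $|G_N|\le(2kN)^{Ck}e^{-cN/k}$ in a full neighbourhood of $\partial\mathcal R$. Now Cauchy's formula reads
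\[
\mathrm{PP}\,G_N(y)-\mathbf 1_{y\in\mathcal R}\,G_N(y)=\frac1{2\pi i}\oint_{\partial\mathcal R}\frac{G_N(y')\,dy'}{y-y'} ,
\]
and the contour can be indented to stay a fixed distance from $y$. Since $\sum_N(2kN)^{Ck}e^{-cN/k}=(2k)^{O(k)}$, this proves (\ref{trunc}) and the locally uniform convergence of (\ref{wave}).

The same device bounds $G_N$ and $f_N$ by $(2kN)^{Ck}e^{CN/k}$ on $|y|=1$. The bound for $G_N$ extends to the part of $\mathcal R$ outside this circle. Inside it, the pole of $f_N$ costs at most a factor $|y|^{-N/k}=|y|^{-|wy|}\le e^{|w|}$. As $N/k\le C|w|$ in $\mathcal R$, and $N^k\le k^{2k}e^{N/k}$, Eq.~(\ref{type}) follows from (\ref{trunc}).

The second step is a minor arc bound of the usual kind. Let $Y$ be large. Call $q$ remote if $j^2|\tau|\ge1/Y$ in every representation $q=\ee(a/j)e^{-\tau}$ with integers $a$ and $j\ge1$. {\it If $q=\ee(\vartheta)e^{-\eta}$ is remote and $Y^{-5}\le\eta\le1$, then}
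\begin{equation}
|F(q)|\le e^{CY\ln^2Y}.
\label{minor}
\end{equation}
With $\|\cdot\|$ the distance to the nearest integer, we have
\begin{equation}
-\ln|(q)_N|=\re\sum_{j\ge1}\frac1j\sum_{l=1}^Nq^{jl}
\le C\sum_{j\ge1}\frac{e^{-j\eta/2}}{j^2\eta+j\|j\vartheta\|}.
\label{logs}
\end{equation}
Each denominator is at least $1/(2\pi Y)$. Thus $\|j\vartheta\|\ge1/(4\pi Yj)$ for $j<D_0=\lceil(4\pi Y\eta)^{-1/2}\rceil$. Split a dyadic block $D\le j<2D$ into $O(D/D')$ runs of length at most $D'=\min(D,D_0)$. Within a run, the points $j\vartheta$ are $c/(YD')$ apart modulo 1. The run therefore contributes at most
\[
Ce^{-D\eta/2}\big[YD'D^{-1}\ln Y+\min(Y,D^{-2}\eta^{-1})\big],
\]
and the block contributes $O(e^{-D\eta/2}Y\ln Y)$. Summing over blocks, and using $\sum_N|q|^{E(N)}\le C/\eta$, gives (\ref{minor}).

From now on let $k\le Y$, and consider the region
\[
\mathcal D:\quad\re w\ge1/Y,\quad|w|\ge Y .
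\]
We write $\cE$ for any bound of the form $e^{CY\ln^2Y}|w|^{CY}$. In $\mathcal D$ we have $|(\tq)_d|^{\pm1}\le e^{CY}$ for all $d$. The next two steps will show that, {\it throughout $\mathcal D$,}
\begin{equation}
F=H+O(\cE),\qquad H=\sum_\alpha\frac{e^{-4\pi^2m_\alpha w}}{(\tq)_{d_\alpha}}\,Q_\alpha .
\label{local}
\end{equation}
This relation takes the place of a modular transformation.

The third step treats the points $w=\sigma-iT$ of $\mathcal D$ with $\sigma\le T$. There $\hbar=kt$ is small and has argument in $[\pi/4,\pi/2)$. For $0<\im u<2\pi$, Faddeev's function has the two forms
\[
\Phi(u)=\frac{(e^{-u-\hbar};e^{-\hbar})_\infty}{(e^{-(4\pi^2+2\pi iu)/\hbar};e^{-4\pi^2/\hbar})_\infty}
=\exp\int_{\mathbb R-i}\frac{e^{u\xi/(2\pi i)}\,d\xi}{\xi(e^\xi-1)(1-e^{-\hbar\xi/(2\pi i)})},
\]
which are related by summing the residues below the contour (see Appendix A of Ref.~\cite{wheeler}). On the contour, $1/(1-e^{-v})=1/v+O(1)$ for $v=\hbar\xi/(2\pi i)$. Hence
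\begin{equation}
\ln\Phi(u)=-\Li_2(e^{-u})/\hbar+O(\ln(2/\delta))
\label{fad}
\end{equation}
for $\re u\ge-C$ and $\delta\le\im u\le2\pi-\delta$, where $0<\delta\le1$. Keeping the next term, $1/2$, shows that on compact subsets of the strip the remainder is $-\frac12\ln(1-e^{-u})+O(\hbar)$.

For a residue $a$ modulo $k$, put $\nu=y/(kt)$, $\tilde x=\ee((a-\nu)/k)$ and
\[
S_a(y)=\frac{(\zeta^ae^{-\nu t}q;q)_\infty}{(\tilde x\tq;\tq)_\infty}\,\frac{(\tq)_\infty}{(q)_\infty}.
\]
For $1\le j\le k$, define $0\le a_j<k$ by $\zeta^{a+j}=\ee(-a_j/k)$, and let $u_j=(y+2\pi ia_j)/k-(k-j)t$. Then $e^{-u_j-\hbar}=\zeta^ae^{-\nu t}q^j$, $e^{-2\pi iu_j/\hbar}=\tilde x\tq^{-a_j}$ and $e^{-4\pi^2/\hbar}=\tq^k$. The first ratio in $S_a$ is therefore $\prod_j\Phi(u_j)$. By the transformation law of the eta function \cite{rademacher}, the second is a root of unity times $(kt/2\pi)^{1/2}e^{\pi^2w/6-t/24}$. Dropping the shift $(k-j)t$ changes the leading term of (\ref{fad}) by $O(\ln kT)$, and $\sum_j\Li_2(e^{-(y+2\pi ia_j)/k})=\Li_2(e^{-y})/k$. Thus $S_a$ is holomorphic, with
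\begin{equation}
|S_a(y)|\le(kT)^{Ck}|e^{w\Lambda(y)}|\qquad(\re y\ge-X,\quad 2/T\le\im y\le2\pi-2/T).
\label{S}
\end{equation}
Here $\Lambda$ is continued analytically along the strip $0<\im y<2\pi$.

The relevant exponent will be
\begin{equation}
W_\ell(y)=\Lambda(y)-gy^2/2+2\pi i\ell y,\qquad\psi_\ell=\im W_\ell .
\end{equation}
From $W_\ell'=-\ln(1-e^{-y})-gy+2\pi i\ell$ we find, for real $x$ and $0\le\theta\le2\pi$,
\begin{equation}
\psi_\ell(x)=2\pi\ell x-\pi\min(x,0),\quad
\psi_\ell(x+i\pi)=\pi(2\ell-g)x,\quad
\psi_\ell(i\theta)=\sum_{j\ge1}\frac{\sin j\theta}{j^2}.
\label{psi}
\end{equation}
The last sum, $\mathrm{Cl}(\theta)$, is positive on $(0,\pi)$ and negative on $(\pi,2\pi)$. Since $0<g<1$ and $X$ is large, $\psi_\ell(\pm X+i\theta)$ decreases with $\theta$.

Say that $N$ lies in band $b\ge0$ if $y=kNt-2\pi ib$ satisfies $0\le\im y<2\pi$. A band contains $O(kT)$ values of $N$, and on it $0\le\re y\le x_b=2\pi(b+1)\sigma/T$. For $a=N+bh'$ we have $\zeta^ae^{-\nu t}=q^N$ and $\tilde x=\tq^b$, so that
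\begin{equation}
1/(q)_N=S_{N+bh'}(y)/(\tq)_b .
\label{recip}
\end{equation}
Also $N^2\re t\ge4\pi^2b^2\sigma$ and $\im\Lambda(y)\le\mathrm{Cl}(\im y)+\pi x_b$. Equation (\ref{S}) now gives
\begin{equation}
|f_N|\le\cE_b\,e^{T\,\mathrm{Cl}(\im y)},\qquad \cE_b=\cE\,e^{-2\pi^2gb^2\sigma+C(b+1)\sigma}.
\label{band}
\end{equation}
This remains true within $2/T$ of the ends of the band. Such points are $O(k)$ steps in $N$ from points covered by (\ref{S}), and each step changes $|(q)_N|$ by a factor between $c/(k^2T^2Y)$ and 2. In particular, the terms with $\im y\le C/T$ or $\im y\ge\pi$ contribute $O(\cE_b)$.

We sum the other terms by the following rule. Let $L=1$ or $s$, let $y_1$ be the point belonging to some $N_1$ in band $b$, and put $z=\ee(w(y-y_1)/L)$. Then $z=1$ exactly at the points belonging to $N\equiv N_1\pmod{kL}$. Let $\ell$ run over a coset of $\mathbb Z/L$. Suppose that functions $U_\ell$ are holomorphic on the part of the region (\ref{S}) with $\re y\le X$, that $U_{\ell+1/L}=zU_\ell$, and that $|U_\ell|\le\cE_be^{T\psi_\ell}$ for $|\ell|\le2$. Then the sum of their common values at the points $z=1$ with $2/T\le\im y\le\pi$ is
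\begin{equation}
\frac wL\sum_{0<\ell<1/2}\int_{2i/T}^{i\pi}U_\ell\,dy+O(\cE_b).
\label{rule}
\end{equation}

If $x_b>1$, then $T<2\pi(b+1)\sigma$, and the integrals and the whole band are $O(\cE_b)$. So let $x_b\le1$. Take a rectangle with vertical sides $\re y=\pm X$. Choose its horizontal sides at heights $O(1/T)$ and $\pi+O(1/T)$, within the region (\ref{S}) and passing through points where $z=-1$. These two points divide the boundary into a left and a right part, and $|z-1|\ge c\max(1,|z|)$ on both. Let $\ell_1$ be the least positive $\ell$, and $\ell_2$ the least $\ell\ge1/2$. Up to $O(\cE_b)$, the sum is $(w/L)\oint U_{\ell_1}dy/(z-1)$.

On the right part the integrand is $O(|U_{\ell_1-1/L}|)$, and (\ref{psi}) gives $T\psi_{\ell_1-1/L}\le C\ln T$. On the left part we write
\[
\frac{U_{\ell_1}}{z-1}=-\sum_{0<\ell<1/2}U_\ell+\frac{U_{\ell_2}}{z-1},
\]
and there (\ref{psi}) gives $T\psi_{\ell_2}\le C\ln T+CTx_b$. Both remainders are thus $O(\cE_b)$. The left part runs downwards, and moving its ends to $i\pi$ and $2i/T$ costs another $O(\cE_b)$. This proves (\ref{rule}).

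We apply the rule twice. Put
\[
K_\rho^{b,\ell}(y)=\ee(\ell\nu/k)e^{-tE_\rho(\nu)}S_{\rho+bh'}(y),\qquad
I_{b,\ell}=w\sum_{0\le\rho<ks}c_\rho^{b,\ell}\int_{2i/T}^{i\pi}K_\rho^{b,\ell}\,dy .
\]
By (\ref{S}), $|K_\rho^{b,\ell}|\le\cE_0e^{T\psi_\ell}$ for $|\ell|\le2$ and $|\re y|\le X$. The identity $E(N+s)=E(N)+E(s)+rN$ implies that $\zeta^{E(N)}=\zeta^{E(\rho)}\ee((\ell+gb)(N-\rho)/k)$ whenever $N\equiv\rho\pmod{ks}$ and $\ell\in\mathcal L_k$. For such $N$ in band $b$, substituting $N=\nu+2\pi ib/(kt)$ and using (\ref{recip}) gives
\[
(\tq)_bF_N=s\,c_\rho^{b,\ell}e^{-4\pi^2m_{b,\ell}w}K_\rho^{b,\ell}(y)\qquad\text{for every }\ell\in\mathcal L_k ,
\]
where again $m_{b,\ell}=gb^2/2+b\ell$. The right-hand sides form a family $U_\ell$ with $L=s$. Summing over $\rho$, we obtain
\begin{equation}
\sum_{N\text{ in band }b}F_N=\sum_{\ell\in\mathcal L_k\cap(0,1/2)}\frac{e^{-4\pi^2m_{b,\ell}w}}{(\tq)_b}\,I_{b,\ell}+O(\cE_b).
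\label{bandsum}
\end{equation}

On the other hand, by (\ref{trunc}) and (\ref{band}), $Q_{b,\ell}$ is the sum of $F_N^{b,\ell}$ over band $0$, up to $O(\cE_0)$. For each $\rho$, this is a sum of $c_\rho^{b,\ell}K_\rho^{b,\ell}(kNt)$ over one class modulo $k$, so the rule applies with $L=1$. The coset $\ell+\mathbb Z$ meets $(0,1/2)$ only in $\ell$ if $b>0$, and not at all if $b<0$. Hence
\[
Q_{b,\ell}=I_{b,\ell}+O(\cE_0)\quad(b\ge B),\qquad Q_{b,\ell}=O(\cE_0)\quad(b\le-B).
\]
The terms of $H$ with $\alpha\ne0$ therefore reproduce the bands $b\ge B$. By (\ref{trunc}) and (\ref{band}), the term $\alpha=0$ reproduces the bands $b<B$. As $\sum_b\cE_b\le\cE e^{C\sigma}$, we conclude that
\begin{equation}
F-H=O(\cE e^{C\sigma})\qquad(\sigma\le|T|).
\label{sector}
\end{equation}
The case $T<0$ follows by complex conjugation, which reverses the signs of $h,h',b$ and $\ell$.

The fourth step extends this to all of $\mathcal D$. On the line $\re w=1/Y$, Eq.~(\ref{sector}) already gives $F-H=O(\cE)$. On the arc $|w|=Y$ we have $H=O(\cE)$ by (\ref{type}). There $q$ is remote. To see this, let $q=\ee(a/j)e^{-\tau}$, with $\tau=t-2\pi i\Delta/(jk)$ and $\Delta=hj-ak$. Then
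\[
j^2|\tau|=\frac j{kY}\,\Big|\frac jk-2\pi i\Delta w\Big| .
\]
If $\Delta=0$, then $j\ge k$. If $\Delta\ne0$, the last modulus is at least $Y$ for $j\le kY$, and at least $2\pi/Y$ for all $j$. In each case $j^2|\tau|\ge1/Y$. Since $\re t\ge Y^{-5}$, Eq.~(\ref{minor}) gives $F=O(\cE)$ on the arc.

For real $w$, the terms of the first sum in (\ref{logs}) with $k\mid j$ total at most $\pi^2w/6$, and the others total $O(k\ln(1/t))$. Thus $|f_N|\le\cE e^{w(\pi^2/6-gy^2/2)}$ with $y=kNt$. As $X$ is large and $A\ge0$, Eq.~(\ref{trunc}) gives $F-Q_0/(\tq)_{B-1}=O(\cE)$. As $A'\ge-\kappa$ and $\kappa>\pi^2/6$, it also gives $|Q_{b,\ell}|\le\cE e^{\kappa w}$. But for $|b|\ge B$,
\[
4\pi^2m_{b,\ell}\ge2\pi^2gb^2>g\theta_B^2/2\ge\kappa ,
\]
so the terms with $\alpha\ne0$ sum to $O(\cE)$.

We now have $F-H=O(\cE)$ on the whole boundary of the upper and lower halves of $\mathcal D$, each of which lies in a quadrant. Inside them, $F-H$ is of exponential type. This follows from (\ref{sector}) for $\sigma\le|T|$, and otherwise from (\ref{type}) and $|F|\le e^{\pi^2/(6\re t)}$. The Phragm\'en-Lindel\"of principle, applied to $(F-H)w^{-CY}$, proves (\ref{local}).

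The last step is to extract the coefficient. Take $Y=n^{1/4}$ and integrate $Fq^{-n-1}$ over $|q|=e^{-\eta}$ with $\eta=Y^{-3}$, so that $|q|^{-n}=e^Y$. For $k\le Y$, the major arc of $\zeta$ is the segment $\re t=\eta$, $|t|\le1/(k^2Y)$. These arcs are disjoint. All other points are remote, because $k^2\eta>1/Y$ for $k>Y$, and so they contribute $O(e^{CY\ln^2Y})$. On a major arc, $Y\le|w|\le Y^3$ and $\sigma=k^2\eta|w|^2\ge1/Y$. We may therefore replace $F$ by $H$, with an error of the same size.

Expand $1/(\tq)_d=\sum_jp_d(j)\tq^j$, and note that
\begin{equation}
\sum_{\alpha,j}p_{d_\alpha}(j)\,e^{-\mu/(2Y)}\le e^{CY}.
\label{weights}
\end{equation}
If $k^2\mu>\sqrt n=Y^2$, then $\mu\sigma\ge\mu/(2Y)+|w|^2/(2Y)$. By (\ref{type}), all such terms together are bounded by $\cE e^{C|w|-|w|^2/(2Y)}\le\cE e^{CY}$, and can be dropped. For the remaining terms, close the segment to the left along the circle $|t|=1/(k^2Y)$. On this circle $|w|=Y$, and for $\re t\le\eta$,
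\[
|e^{nt-\mu w}|=\exp[(n-k^2\mu Y^2)\re t]\le e^Y .
\]
By (\ref{type}) and (\ref{weights}), the added arcs contribute $O(e^{CY\ln Y})$. The closed contours give the residues (\ref{term}), and this completes the proof of (\ref{main}).

We turn to some consequences. Evaluating (\ref{term}) on the circle $|w|=\sqrt n/(k\sqrt{1+\mu})$ shows that the terms in (\ref{main}) satisfy
\begin{equation}
|M_{\alpha j}(n)|\le(2k)^{Ck}\exp\frac{C\sqrt n}{k\sqrt{1+\mu}} .
\label{size}
\end{equation}
Together with (\ref{weights}), this shows that for each $\varepsilon>0$ a fixed finite set of terms, those with $k^2(1+\mu)\le C\varepsilon^{-2}$, gives $\tilde p(n,g)$ to within $O(e^{\varepsilon\sqrt n})$.

For semions, $g=1/2$, we have $\mathcal L_k=\mathbb Z/2$. Only $\alpha=j=0$ then occurs, and there is one term for each root of unity, as in the classical series. No other rational $0<g<1$ admits a formula of the classical type. To make this precise, call a sequence $P(n)$ nonoscillating if it is a finite sum of terms
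\[
\zeta^nn^j\int e^{\lambda\sqrt n}\,d\Omega(\lambda),
\]
where $\zeta$ is a root of unity, $j\ge0$ is an integer, and $\Omega$ is a compactly supported complex measure on the real line. By the Paley-Wiener theorem, every truncation of the series of Rademacher or Hagis has this form.

We show below that, for $0<\ell<1/2$, $W_\ell$ has a unique critical point $y_\ell$ in $0<\im y<\pi$, and that $V_\ell=W_\ell(y_\ell)$ has positive imaginary part. For $s\ge3$, let $\ell_*$ be the least element of $(0,1/2)\cap\mathbb Z/s$ at which $\im V_\ell$ is greatest, and put $V_*=V_{\ell_*}$. Then, {\it for every rational $0<g<1$ other than $1/2$, and every nonoscillating $P$,}
\begin{equation}
\limsup_{n\to\infty}\frac{\ln|\tilde p(n,g)-P(n)|}{\sqrt n}\ge2\re\sqrt{V_*}>0 .
\label{osc}
\end{equation}

To locate $y_\ell$ we use convexity, much as in the volume maximisation principle for ideal tetrahedra \cite{rivin}. In the strip, $\im W_\ell''=\im e^y/|e^y-1|^2>0$. So $\psi_\ell(x+i\theta)$ is strictly convex in $x$ and strictly concave in $\theta$. By (\ref{psi}), $\max_{0\le\theta\le\pi}\psi_\ell$ is positive for all $x$ and tends to infinity with $|x|$. The minimax theorem gives a saddle point of positive height. It is not on $\theta=0$ or $\pi$, since $\psi_\ell(0)=\psi_\ell(i\pi)=0$, and strict convexity and concavity make it the only critical point. Moreover $dV_\ell/d\ell=2\pi iy_\ell$, so $\re V_\ell$ strictly decreases with $\ell$.

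Now take $k=1$, fix $Y$, and let $w=|w|e^{-i\varphi}\to\infty$ with $\varphi$ slightly less than $\pi/2$. Deform the path in $I_{b,\ell}$ so that it runs horizontally to the vertical line through $y_\ell$, up this line, and back along $\im y=\pi$. On this path $\psi_\ell-\im V_\ell\le-c|y-y_\ell|^2$, while $W_\ell-V_\ell=O(|y-y_\ell|^2)$. Laplace's method, with the refined form of (\ref{fad}), gives
\[
I_{b,\ell}=Z_\ell\,e^{V_\ell w}(1+o(1))\;\ee(-\beta b)\sum_{\rho=0}^{s-1}\ee(-(\ell+gb)\rho)\,e^{-t\epsilon_\rho},
\]
where $Z_\ell\ne0$, and neither $Z_\ell$ nor the $o(1)$ depends on $b$. The sum tends to $s$ if $\ell+gb$ is an integer. Otherwise it is asymptotic to a nonzero multiple of $t$. This is because $\epsilon_{\rho+1}-\epsilon_\rho$ is a constant minus $\{g\rho\}$, and every nontrivial discrete Fourier coefficient of $\{g\rho\}$ is nonzero. For $\varphi$ close enough to $\pi/2$, the term $b=0$, $\ell=\ell_*$ dominates all the other terms and errors in (\ref{bandsum}). Thus
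\begin{equation}
F\sim Z\,t\,e^{V_*w},\qquad Z\ne0 .
\label{ray}
\end{equation}

On the same rays, $\sum_nP(n)q^n=O(|w|^{C'}e^{C'\sigma})$, with $C'$ depending on $P$ but not on $\varphi$. Indeed, the Abel-Plana formula replaces the sum of $\zeta^nn^je^{\lambda\sqrt n-nt}$ by its integral, up to $O(1)$. For $\zeta\ne1$, rotating the contour shows that the integral is $O(1)$. For $\zeta=1$, the bound follows on letting $\sqrt n$ run straight to $\lambda/(2t)$ and then parallel to the real axis.

Let $R(w)=\sum_n[\tilde p(n,g)-P(n)]e^{-n/w}$. By (\ref{ray}), its indicator $\limsup|w|^{-1}\ln|R|$ equals $\re(V_*e^{-i\varphi})$ on an interval of $\varphi$ adjoining $\pi/2$. Indicators are trigonometrically convex \cite{levin}, so it is at least $\re(V_*e^{-i\varphi})$ for all $0<\varphi<\pi/2$. But if $\tilde p-P=O(e^{2\lambda\sqrt n})$ with $\lambda>0$, the indicator is at most $\lambda^2/\cos\varphi$. Taking $\varphi=\frac12\arg V_*$ gives $\lambda\ge\re\sqrt{V_*}$, which proves (\ref{osc}).

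Blencowe and Koshnick singled out $g=1/3$ and $1/4$ as the remaining candidates for closed forms. In these cases $\ell_*=g$, and $x=e^{-y_{\ell_*}}$ is a nonreal root of the equation $(1-x)^{1/g}=x$, whose root in $(0,1)$ determines the exponent in (\ref{old}). Equation (\ref{osc}) shows that this complex root also affects the partition numbers, so that neither case has a Rademacher series of the classical type. It does not decide whether $V_0/\pi^2$ is rational for these two values, and we leave that question open. We also do not know whether the power $n^{1/4}$ in (\ref{main}) is the best possible, or whether the expansion can be completed to an exact convergent formula.

\end{document}
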